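\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Pp}{P^{\perp}}
\newcommand{\hm}{\widehat m}
\newcommand{\he}{\widehat e}
\newcommand{\hX}{\widehat X}
\newcommand{\hS}{\widehat S}
\newcommand{\hs}{\widehat s}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dr}{\mathrm d}
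\newcommand{\av}[1]{\langle #1\rangle}

\title[Accuracy of localized ensemble Kalman filters]{Localized ensemble Kalman filters are accurate with an ensemble size independent of the size of the system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ensemble Kalman filters with a few dozen members are routinely applied to flows with far more unstable directions than members. Covariance localization makes this possible, but existing accuracy proofs for spatially localized filters need linear dynamics or complete observations. We prove accuracy of the localized, perturbed-observation Ensemble Kalman Filter for nonlinear, partially observed, spatially extended systems. These include the two-dimensional Navier--Stokes equations in a periodic channel of any length, observed through sufficiently fine volume elements. The ensemble size and the error constants do not depend on the length. The spatial coupling need not be weak, the localization radius need not be large, and the inflation may be arbitrarily small.

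With a local reset, which is triggered with vanishing probability as the noise decreases, the error in every unit cell is of the order of the observation noise for all large times and every initial ensemble. Without the reset, a filter started near the signal tracks it for a time exponential in the ensemble size. Without localization, the same estimate requires an ensemble size proportional to the length. The proof makes no comparison with the Kalman filter. It shows that the members act as random probes of the filter's own error dynamics, so that a bounded spread forces these dynamics to contract. This part holds for every local gain and every observation network.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Data assimilation estimates the state of a dynamical system from a model and a stream of partial, noisy observations. In the Ensemble Kalman Filter (EnKF) \cite{BvLE}, the correction applied at each observation time is computed from the sample covariance of $K$ model runs. It therefore lies in a space of dimension less than $K$. A spatially extended chaotic flow typically has a number of unstable directions proportional to its volume, and no affordable ensemble spans them all. Practical filters use two remedies. \emph{Covariance localization} lets an observation act only on nearby parts of the state \cite{HM98,HM01,HKS}. \emph{Covariance inflation} enlarges the ensemble slightly at each cycle. A basic problem of the subject is to prove that these devices allow an ensemble of fixed size to track an arbitrarily large nonlinear system.

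For the two-dimensional Navier--Stokes equations (NSE), accuracy with partial observations was first obtained for methods with a prescribed gain, such as 3DVar \cite{BLSZ} and nudging \cite{AOT}. Accuracy of ensemble filters with complete observations was proved in \cite{KLS,TS}. Biswas and Branicki \cite{BB} treated the continuous-time EnKF and its square-root variant for the partially observed NSE. They project the covariance onto the observed scales and add a large multiple of that projection. As they point out, the added term provides the damping, and the estimate effectively discards the ensemble covariance. Sanz-Alonso and Waniorek \cite{SW} removed the projection in discrete time. They need a sufficiently large additive inflation and at least six members per observed component.

When the ensemble covariance itself must stabilize an unlocalized filter, the members have to span the unstable directions. Gonz\'alez-Tokman and Hunt \cite{GTH} proved accuracy in this situation for hyperbolic systems, and Takeda and Miyoshi \cite{TM} studied the corresponding minimal ensemble size.

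Less is known about localization in physical space. Tong \cite{Tong} analysed a local EnKF for linear dynamics, assuming that the forecast covariance keeps a stable localized structure. De Wiljes and Tong \cite{dWT} treated nonlinear short-range dynamics with complete and accurate observations. Recently, Cheng, Sanz-Alonso and Waniorek \cite{CSW} proved that a localized square-root filter approximates the Kalman filter uniformly in time. Their model is linear with weakly coupled blocks, and their ensemble size is logarithmic in the number of blocks.

\subsection{Main contributions.}
We consider nonlinear systems on a lattice of sites, with a Hilbert space at each site and interactions that decay exponentially but may be strong.

\begin{itemize}[leftmargin=.8cm]
\item[(i)] \emph{Bounded spread implies accuracy} (Theorem \ref{thm:spread}). For any observation network and any gain of finite range, an ensemble started near the signal keeps an error of the order of the noise as long as its spread and gain stay bounded, up to an explicit failure probability. The required ensemble size is polynomial in the inverse inflation parameters and independent of the number of sites.

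\item[(ii)] \emph{Accuracy of the localized EnKF} (Corollary \ref{cor:pure}, Theorem \ref{thm:main}). If the unobserved scales are contracted, the two standard forms of localization keep the spread bounded. With a local reset, the filter is then accurate for all large times, from every initial ensemble, uniformly in the size of the system.

\item[(iii)] \emph{The Navier--Stokes equations} (Theorem \ref{thm:nse}, Proposition \ref{prop:nec}). These results apply at every viscosity in a channel of any length $L$, with $K$ independent of $L$. Without localization, the estimate in (i) forces $K\gtrsim L$.
\end{itemize}

To our knowledge, these are the first accuracy results for a spatially localized EnKF with nonlinear dynamics and partial observations. They concern the distance to the signal, as in \cite{BB,SW}. Unlike \cite{CSW}, they do not assert that the filter approximates the Bayesian posterior.

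Several ingredients come from earlier work. The contraction hypothesis on unobserved scales, and its use to bound the spread, follow \cite{SW}. Majda and Tong \cite{MT} used multiplicative inflation and concentration of the perturbations to absorb sampling errors in linear models. The reset is a local form of the adaptive inflation of Tong, Majda and Kelly \cite{TMK}. Recovering an operator from its action on random vectors is familiar from randomized linear algebra \cite{HMT} and from ensemble tangent linear models \cite{FB}. The new step is to apply this idea to the closed-loop propagator of the filter, although that propagator depends on the same random vectors.

\section{Lay outline of main results}

Consider a flow in a periodic channel of width one and length $L$. Its averages over small squares are observed at equally spaced times, with noise of amplitude $\sigma$. At each cycle, the deviations of the members from their mean are multiplied by $\rho>1$, and each member receives a random perturbation of amplitude $\theta\sigma$. The numbers $\rho-1$ and $\theta$ are positive but may be as small as we wish. We prove that there are $K_0$ and $C$, independent of $L$, such that for $K\ge K_0$ and small $\sigma$ the mean $\bar m_n$ of the localized EnKF with reset satisfies
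\[
\limsup_{n\to\infty}\ \max_{\text{unit cells }Q}\ \E\|\bar m_n-u_n\|_{L^2(Q)}^2\le C\sigma^2 ,
\]
where $u_n$ is the signal. Two runs with different initial ensembles consequently approach each other up to the same accuracy.

The mechanism is as follows. All members are corrected with the same gain. To first order, the error of the mean and the deviations of the members are therefore transported by the same linear operator. The only difference is that the deviations gain an extra factor $\rho$ per cycle. Correlating the present deviations with the perturbations injected $T$ cycles earlier recovers the entries of this inflated $T$-step operator. If the spread is bounded, those entries are $O(1/\theta)$. In $T$ cycles a site is influenced by only $O(T^d)$ sites, where $d$ is the dimension of the lattice. Hence the error is multiplied by a factor of order $\rho^{-T}\theta^{-1}$ times a power of $T$, which is small for large $T$. The ensemble only has to resolve correlations among those $O(T^d)$ sites, so the size of the system does not enter.

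\section{Mathematical Preliminaries}

\subsection{States and observation operators.}
Let $\Lambda=(\Z/L\Z)^d$, with the $\ell^\infty$ distance $|i-j|$, and let $E$ be a separable real Hilbert space. A state is a family $v=(v(i))_{i\in\Lambda}\in E^\Lambda$. Operators on $E^\Lambda$ are written as block matrices, and
\[
|S|_i=\sum_j\|S_{ij}\|,\qquad |S|=\max_i|S|_i,\qquad\text{so that}\quad |SS'|_i\le |S|_i\,|S'| .
\]
We fix an orthogonal projection $P$ in $E$ of finite rank $N\geq1$ and put $\Pp=I-P$. Both act site by site. We call $PE$ the resolved scales. The signal and the observations are
\begin{equation}\label{signal}
u_{n+1}=F(u_n),\qquad y_n=\co u_n+\sigma\zeta_n,\qquad 0<\sigma\le1 .
\end{equation}
Here $\co$ is block diagonal, with blocks $\co_j:E\to PE$ satisfying $\|\co_j\|\le1$ and $\co_j=\co_jP$. Some blocks may vanish. The observations are called \emph{resolved} if $\co=P$. The noise $\zeta_n(j)\in PE$ need not be centred or independent in space or time. It enters only through
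\[
z_p=1+\sup_{n,j}\|\zeta_n(j)\|_{L^p(\Pb)},\qquad p\ge1 .
\]

\subsection{The ensemble filter in discrete time.}
Fix $\rho\in(1,2]$ and $\theta\in(0,1]$. Starting from a forecast ensemble $\hm_0^{(1)},\dots,\hm_0^{(K)}$, the filter alternates
\begin{align}
m_n^{(k)}&=\hm_n^{(k)}+G_n\big(y_n+\sigma\eta_n^{(k)}-\co\hm_n^{(k)}\big),\label{analysis}\\
\hm_{n+1}^{(k)}&=\bar F_n+\rho\big(F(m_n^{(k)})-\bar F_n\big)+\theta\sigma\xi_{n+1}^{(k)},\qquad \bar F_n=\frac1K\sum_kF(m_n^{(k)}).\label{forecast}
\end{align}
A bar always denotes the average over $k$. The perturbations take values in $PE$ at each site and satisfy the following conditions.
\begin{itemize}[leftmargin=1cm]
\item[(P1)] The vectors $\xi_n^{(k)}(j)$ are i.i.d., with mean zero, covariance $P$ and norm at most $b$. They are independent of the $\sigma$-algebra $\Fc_0$ generated by the signal, the initial ensemble, and all $\zeta_n$ and $\eta_n^{(k)}$.
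\item[(P2)] $K^{-1}\sum_k(\eta_n^{(k)}(j),v)^2\le4\|v\|^2$ for all $v\in PE$ and all $n,j$.
\end{itemize}
Random signs in an orthonormal basis of $PE$ satisfy (P1) with $b=\sqrt N$. The usual standard Gaussian observation perturbations satisfy (P2) once they are rescaled on an event of probability exponentially small in $K$.

Let $\Fc_n$ be generated by $\Fc_0$ and the $\xi_t^{(k)}$ with $t\le n$. The gain $G_n$ is $\Fc_n$-measurable and has blocks $G_{n,ij}:PE\to E$. It has \emph{range} $R$ if $G_{n,ij}=0$ for $|i-j|>R$.

For $v^{(1)},\dots,v^{(K)}\in E$, let $[v]:\R^K\to E$ be the operator with columns $K^{-1/2}(v^{(k)}-\bar v)$. We write
\[
\hX_n(i)=\sigma^{-1}[\hm_n(i)],\quad X_n(i)=\sigma^{-1}[m_n(i)],\quad \Xi_n(i)=[\xi_n(i)],\quad \Theta_n(i)=[\eta_n(i)] .
\]
The sample forecast covariance between two sites is $\sigma^2\hX_n(i)\hX_n(j)^*$. The \emph{spreads}, in units of $\sigma$, and the errors are
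\[
\hs_n(i)=\|\hX_n(i)\|_\HS,\quad s_n(i)=\|X_n(i)\|_\HS,\qquad \he_n=\bar{\hm}_n-u_n,\quad e_n=\bar m_n-u_n .
\]
We put $\hS_n=\max_i\hs_n(i)$ and $S_n=\max_is_n(i)$. By (P2), $\|\Theta_n(i)\|\le2$, $\|\Theta_n(i)\|_\HS\le2\sqrt N$ and $\|\bar\eta_n(i)\|\le2$.

\subsection{Covariance localization and the reset.}\label{sec:loc}
In this subsection $\co=P$, and we omit the time index. A \emph{taper} of radius $r$ is a family $w_{ij}\in[0,1]$ with $w_{ii}=1$ and $w_{ij}=0$ for $|i-j|>r$. The Gaspari--Cohn function \cite{GC} is the usual choice. There are two standard ways to use it.

\begin{itemize}[leftmargin=.8cm]
\item[(a)] \emph{Local analysis} \cite{HM98,HKS}. Site $i$ is updated with the Kalman gain obtained by giving the observation at site $j$ the variance $\sigma^2/w_{ij}$. With $Y=(\sqrt{w_{ij}}\,P\hX(j))_j$, this gain is
\[
(Gv)(i)=\hX(i)(I+Y^*Y)^{-1}Y^*\big(\sqrt{w_{ij}}\,v(j)\big)_j .
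\]
\item[(b)] \emph{Sequential analysis with a tapered covariance} \cite{HM01}. The observed sites are processed one after another. When site $j$ is processed, each member $m^{(k)}(i)$ receives the increment
\[
w_{ij}X(i)(I+Y^*Y)^{-1}Y^*\big(y(j)+\sigma\eta^{(k)}(j)-Pm^{(k)}(j)\big),\qquad Y=PX(j),
\]
computed from the current ensemble. The sites are taken in at most $(4r+1)^d$ batches, with distinct sites of one batch more than $2r$ apart. A greedy colouring provides such batches.
\end{itemize}

We call a gain \emph{$\beta$-admissible}, where $\beta\ge1$, if at every site
\begin{equation}\label{adm}
X(i)=\hX(i)T_i\ \text{ for a $K\times K$ matrix with }\|T_i\|\le\beta,\qquad \|PX(i)\|\le\beta,\qquad |G|_i\le\beta(1+\hS)^\beta .
\end{equation}

\begin{lemma}\label{lem:adm}
Both \textup{(a)} and \textup{(b)} have the form \eqref{analysis} with a $\beta$-admissible gain of range $R$, where $\beta$ and $R$ depend only on $r$ and $d$.
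\end{lemma}

\noindent\emph{Proof.} See Appendix \ref{app:adm}.

\smallskip
The \emph{reset with threshold $\delta>0$} modifies a gain of range $R$ as follows. Let $\iota_n=y_n-P\bar{\hm}_n$ be the innovation. If $\|\iota_n(j)\|>\delta$ for some $j$ with $|i-j|\le R$, row $i$ of $G_n$ is replaced by row $i$ of the identity. Thus, where the filter is visibly wrong, the perturbed observations are inserted directly. We think of $\delta$ as fixed while $\sigma\to0$.

\section{Dynamics}

\subsection{Spatially extended systems.}
Fix $\gamma>0$. For $\varphi:\Lambda\to[0,\infty)$, define the local average
\[
\av\varphi_i=\frac{\sum_je^{-\gamma|i-j|}\varphi(j)}{\sum_je^{-\gamma|i-j|}} .
\]
We assume that $F:E^\Lambda\to E^\Lambda$ is differentiable and that, for all $v,w\in E^\Lambda$ and $i\in\Lambda$,
\begin{align}
\|(DF(v)w)(i)\|&\le A\av{\|w\|}_i,\tag{F1}\label{F1}\\
\|\Pp(DF(v)w)(i)\|&\le a\av{\|w\|}_i,\qquad a\le\tfrac14,\tag{F2}\label{F2}\\
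\|(F(v+w)-F(v)-DF(v)w)(i)\|&\le A\av{\|w\|^2}_i .\tag{F3}\label{F3}
\end{align}
By the mean value inequality, \eqref{F1} and \eqref{F2} also hold with $F(v+w)-F(v)$ in place of $DF(v)w$. The constant $A$ may be large, and no hyperbolicity is assumed. The map $F$ may also depend on $n$, provided the constants do not. For instance, the assumptions hold with $P=I$ for the time-one map of the Lorenz~96 model, once its nonlinearity is smoothly cut off outside the range of the signal.

\subsection{Incompressible Navier--Stokes equations.}\label{sec:nse}
Let $\Omega_L=(\R/L\Z)\times(\R/\Z)$, where $L$ is a positive integer. Let $\Pi$ be the orthogonal projection onto divergence-free fields with zero net flux along the channel. The signal solves
\begin{equation}\label{nse}
\partial_tu=\nu\Delta u-\alpha u-\Pi\operatorname{div}(u\otimes u)+\Pi f,\qquad \sup_{x,t}|u(x,t)|\le M .
\end{equation}
Here $\nu>0$ is the viscosity, $\alpha\ge0$ is an optional linear drag, and $f\in L^\infty_{\rm loc}([0,\infty);L^2)$. We put $u_n=u(n\Delta t)$, where $\Delta t>0$ is arbitrary.

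The sites are the cells $Q_i=[i,i+1)\times(\R/\Z)$, so $d=1$ and $E=L^2(Q_0;\R^2)$. Each cell is divided into squares of side $h$, and $P$ replaces a field by its averages over these squares. Thus $Pu$ consists of the volume elements used in \cite{AOT,BB}, and $N=2h^{-2}$.

The forecast model uses the known speed bound $M$, much as \cite{SW} uses a known absorbing ball. Fix a smooth, compactly supported $g:\R^2\to\R^{2\times2}$ with $g(v)=v\otimes v$ for $|v|\le M+1$. Define $F(v_0)=v(\Delta t)$, where
\begin{equation}\label{model}
\partial_tv=\nu\Delta v-\alpha v-\Pi\operatorname{div}g(v)+\Pi f,\qquad v(0)=\Pi v_0 ,
\end{equation}
and $f$ is shifted in time for later cycles. The signal satisfies \eqref{signal} exactly.

\begin{proposition}\label{prop:nse}
The map $F$ satisfies \eqref{F1} and \eqref{F3}, and the inequality in \eqref{F2} holds with $a=Ah^{1/2}$. Here $\gamma=\frac12$, and $A$ depends only on $\nu$, $\Delta t$ and $g$.
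\end{proposition}

\noindent\emph{Proof.} See Appendix \ref{app:nse}.

\begin{remark}\label{rem:kol}
(i) If $\alpha>0$ and $f$, $\operatorname{curl}f$ are bounded, every solution eventually satisfies the bound in \eqref{nse} with $M$ independent of $L$. Indeed, the maximum principle bounds the vorticity. Write $u=u'+(0,V)$ with $V=\int u_2\,\dr x_2$. Then $u'$ is the convolution of the vorticity with a kernel whose $L^1$ norm is bounded uniformly in $L$. Finally, $V$ is bounded because
\[
\partial_tV=\nu\partial_1^2V-\alpha V-\partial_1\!\int u_1'u_2'\,\dr x_2+\int f_2\,\dr x_2 .
\]

(ii) The number of unstable directions can be proportional to $L$. Take $\alpha=0$ and the steady Kolmogorov flow $u=(U\sin2\pi x_2,0)$. For large $U/\nu$ there is an interval of streamwise wave numbers $k_1>0$ for each of which the linearization has a growing mode $e^{\mathrm ik_1x_1}\phi(x_2)$ \cite{MS}. Modes with different $k_1$ are orthogonal. For large $L$, the real and imaginary parts of the $L$-periodic ones therefore span a translation-invariant space $\mathcal U$ such that
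\[
\dim\mathcal U\ge cL,\qquad \|DF(u)^nv\|_{L^2}\ge\|v\|_{L^2}\quad\text{for all }v\in\mathcal U,\ n\ge0 .
\]
\end{remark}

\section{Accuracy and Stability of Localized Ensemble Filters}

Throughout this section we assume (P1), (P2) and \eqref{F1}--\eqref{F3}, and the gains have range $R$. Given $B\ge1$, we call the time $n$ \emph{$B$-regular} if
\[
\hS_n\le B\qquad\text{and}\qquad|G_n|\le B .
\]
This condition can be checked while the filter runs.

Constants $C,C_0,C_1,\dots$ depend only on $d,N,b,A,\gamma,R,B$, and on $\beta$ when it is present. Constants $C'$ and $\delta_0$ may also depend on $\theta$ and $\rho$. \emph{No constant depends on $L$, $K$, $\sigma$, $p$, the signal or the initial ensemble.}

For a sufficiently large $C_0$, fixed in the proof of Proposition \ref{prop:key}, let $T$ be the least positive integer with $\theta\rho^T\ge C_0T^{2d}$. Then
\[
T\le\frac{C}{\rho-1}\log\frac{2}{\theta(\rho-1)} .
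\]
Our conditions on the ensemble size and the noise are
\begin{equation}\label{cond}
K\ge pK_1,\quad\text{where }K_1=C_0\,\theta^{-2}T^{2d+3},\qquad\text{and}\qquad\sigma\le\frac{\theta}{C_0T^{d+1}} .
\end{equation}

\subsection{Bounded spread implies accuracy.}
In this subsection the observation network and the gains are arbitrary.

\begin{theorem}[Accuracy while the spread is bounded]\label{thm:spread}
Fix $B\geq1$. There are $\delta_0>0$ and $C'$ such that the following holds whenever $p\ge1$ and \eqref{cond} is satisfied. Let $\tau$ be the first time that is not $B$-regular. Let $\tau_0$ be the first time at which $\|\he_n(i)\|>\delta_0$ for some $i$, and put $f_0=\max_i\|\he_0(i)\|_{L^p(\Pb)}$. Then, for all $n$ and $i$,
\begin{gather}
\big\|\he_n(i)\,\one\{n<\tau,\ n\le\tau_0\}\big\|_{L^p(\Pb)}\le C'\big(2^{-n/T}f_0+\sigma z_p\big),\label{est1}\\
\Pb(\tau_0\le n,\ \tau_0<\tau)\le(n+1)L^d\Big(\frac{C'(f_0+\sigma z_p)}{\delta_0}\Big)^p .\label{est2}
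\end{gather}
\end{theorem}

\begin{remark}
The gain may be tapered, hybrid, adaptive or learned, and it need not approximate the Kalman gain. Estimate \eqref{est2} says that a filter started near the signal is unlikely to lose it unless its own spread or gain first becomes large.
\end{remark}

\subsubsection{Proofs.}
Put $J_n=DF(\bar m_n)$ and define the closed-loop operator
\[
M_n=J_n(I-G_n\co).
\]
Let $r_n^{(k)}=F(m_n^{(k)})-F(\bar m_n)-J_n(m_n^{(k)}-\bar m_n)$ and $\Rc_n(i)=\sigma^{-1}[r_n(i)]$. Subtracting the means in \eqref{analysis} and \eqref{forecast} gives
\begin{gather}
X_n=(I-G_n\co)\hX_n+G_n\Theta_n,\label{Xan}\\
\hX_{n+1}=\rho M_n\hX_n+\theta\,\Xi_{n+1}+\rho J_nG_n\Theta_n+\rho\Rc_n .\label{Xrec}
\end{gather}
The means themselves satisfy
\begin{equation}\label{erec}
e_n=(I-G_n\co)\he_n+\sigma G_n(\zeta_n+\bar\eta_n),\qquad
\he_{n+1}=F(\bar m_n)-F(u_n)+\bar r_n+\theta\sigma\bar\xi_{n+1}.
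\end{equation}
At a $B$-regular time, \eqref{Xan} gives $S_n\le C$. Hence, by \eqref{F3},
\begin{equation}\label{rem}
\frac1K\sum_k\|r_n^{(k)}(i)\|\le A\sigma^2\av{s_n^2}_i\le C\sigma^2 .
\end{equation}
The norm $\|S\|_\gamma=\max_i\sum_j\|S_{ij}\|e^{\gamma|i-j|/2}$ is submultiplicative. By \eqref{F1} and the finite range of the gain, there is a constant $\Gamma\ge1$, of the same type as $C$, such that at $B$-regular times
\begin{equation}\label{Gamma}
\rho\|M_n\|_\gamma\le e^\Gamma,\qquad\|J_nG_n\|_\gamma\le C .
\end{equation}

The next proposition is the main step of the paper.

\begin{proposition}[Contraction of the closed loop]\label{prop:key}
Assume \eqref{cond}. Let $\Phi_n=M_{n+T-1}\cdots M_n$, and let $\mathcal E_n$ be the event that the times $n,\dots,n+T$ are all $B$-regular. There are deterministic numbers $\pi_{ij}\ge0$ with $\sum_j\pi_{ij}\le\frac14$ for every $i$, such that
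\[
\E\big[\|(\Phi_n)_{ij}\|^p\,\one_{\mathcal E_n}\,\big|\,\Fc_n\big]\le\pi_{ij}^p .
\]
\end{proposition}

\begin{proof}
Fix $n$ and $i$, and put $t=n+T$. For $n\le s\le t$ let
\[
\Psi_s=\rho^{t-s}M_{t-1}\cdots M_s\quad(\Psi_t=I),\qquad \Nc=\max_{n\le s\le t}|\Psi_s|_i .
\]
Let $D=\lceil8\Gamma T/\gamma\rceil$ and $\Bc=\{j:|i-j|\le D\}$, so that $\#\Bc\le CT^d$. On $\mathcal E_n$, \eqref{Gamma} gives
\begin{equation}\label{tail}
\|(\Psi_s)_{ij}\|\le e^{\Gamma T-\gamma|i-j|/2},\qquad
\sum_{j\notin\Bc}\|(\Psi_s)_{ij}\|\le e^{-3\Gamma T}.
\end{equation}
For $s>n$, the second bound also holds for $\Psi_sJ_{s-1}G_{s-1}$, up to a factor $C$.

\smallskip
\emph{Step 1: sample correlations.}
For $n<q\le t$ and $l\in\Bc$, let $Z_{q,l}:\R^K\to E$ have the uncentred columns $K^{-1/2}\xi_q^{(k)}(l)$. Then $\|Z_{q,l}\|\le b$. Let $\varepsilon$ be the largest of the operator norms
\[
\|\hX_n(j)Z_{q,l}^*\|,\qquad\|\Theta_{s-1}(j)Z_{q,l}^*\|,\qquad\|\Xi_s(j)Z_{q,l}^*-\delta_{sq}\delta_{jl}P\| ,
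\]
taken over $j,l\in\Bc$ and $n<s,q\le t$.

We use the following form of Hoeffding's inequality \cite[Theorem 3.5]{Pin}. If $W_k$ are independent centred random vectors in a Hilbert space and $\|W_k\|\le c_k$, then
\[
\Pb\Big(\Big\|\sum_kW_k\Big\|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2\sum_kc_k^2}\Big).
\]
Suppose that time $n$ is $B$-regular, and condition on $\Fc_n$. Except in the case $(s,j)=(q,l)$ of the third family, each product above has the form $K^{-1/2}\sum_kx_k\otimes\xi_q^{(k)}(l)$. In it, the $x_k$ are independent of $\xi_q(l)$ and satisfy $\sum_k\|x_k\|^2\le C$. We condition on the $x_k$ and apply the inequality in the Hilbert--Schmidt norm. In the remaining case, writing $\xi=\xi_q(l)$,
\[
\Xi_q(l)Z_{q,l}^*-P=\frac1K\sum_k\big(\xi^{(k)}\otimes\xi^{(k)}-P\big)-\bar\xi\otimes\bar\xi,
\qquad\|\bar\xi\otimes\bar\xi\|\le b\|\bar\xi\| ,
\]
and the inequality applies to both terms. A union bound gives, on the event that $n$ is $B$-regular,
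\begin{equation}\label{conc}
\Pb(\varepsilon>x\mid\Fc_n)\le CT^{2d+2}\exp(-Kx^2/C),\qquad x>0 .
\end{equation}

\smallskip
\emph{Step 2: the resolved directions.}
Steps 2 and 3 are deterministic and take place on $\mathcal E_n$. In particular, it does not matter that the gains depend on the perturbations. Iterating \eqref{Xrec} gives
\[
\hX_t=\Psi_n\hX_n+\sum_{s=n+1}^t\Psi_s\big(\theta\,\Xi_s+\rho J_{s-1}G_{s-1}\Theta_{s-1}+\rho\Rc_{s-1}\big).
\]
Take the component at site $i$ and multiply on the right by $Z_{q,l}^*$. The left side has norm at most $Bb$. On the right, the factor $\Xi_q(l)$ produces the term $\theta(\Psi_q)_{il}P$. The rest falls into three groups.
\begin{itemize}[leftmargin=.6cm]
\item The terms in $\hX_n(j)$, $\Xi_s(j)$ and $\Theta_{s-1}(j)$ with $j\in\Bc$ contribute at most $CT\Nc\varepsilon$.
\item The same terms with $j\notin\Bc$ contribute at most $CTe^{-3\Gamma T}\le C$, by \eqref{tail}.
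\item The remainders contribute at most $CT\Nc\sigma$, because \eqref{rem} gives
\[
\|\Rc_{s-1}(j)Z_{q,l}^*\|\le\frac{2b}{\sigma K}\sum_k\|r_{s-1}^{(k)}(j)\|\le C\sigma .
\]
\end{itemize}
Hence $\theta\|(\Psi_q)_{il}P\|\le C(1+T\Nc(\varepsilon+\sigma))$. Summing over $l\in\Bc$, and using \eqref{tail} for the other sites, we obtain
\begin{equation}\label{NP}
\Nc_P:=\max_{n<q\le t}|\Psi_qP|_i\le C\theta^{-1}T^d\big(1+T\Nc(\varepsilon+\sigma)\big).
\end{equation}

\smallskip
\emph{Step 3: the unresolved directions.}
Since $\co\Pp=0$, we have $M_s\Pp=J_s\Pp$. For $n\le s<t$ it follows that
\[
\Psi_s\Pp=\rho\,(\Psi_{s+1}P)\,J_s\Pp+\rho\,(\Psi_{s+1}\Pp)\,\Pp J_s\Pp .
\]
By \eqref{F1} and \eqref{F2}, $\rho|J_s|\le2A$ and $\rho|\Pp J_s|\le\frac12$. Therefore
\[
|\Psi_s\Pp|_i\le2A\Nc_P+\tfrac12|\Psi_{s+1}\Pp|_i ,
\]
and backward induction gives $|\Psi_s\Pp|_i\le1+4A\Nc_P$. Thus $|\Psi_s|_i\le C(1+\Nc_P)$ for $s>n$. Also $|\Psi_n|_i\le e^\Gamma|\Psi_{n+1}|_i$. Together with \eqref{NP}, this yields
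\[
\Nc\le C_1\theta^{-1}T^d\big(1+T\Nc(\varepsilon+\sigma)\big).
\]
Put $\varepsilon_0=\theta/(4C_1T^{d+1})$. If $C_0\ge4C_1$, then $\sigma\le\varepsilon_0$ by \eqref{cond}. When also $\varepsilon\le\varepsilon_0$, the term containing $\Nc$ on the right can be absorbed. We conclude that
\begin{equation}\label{Nbound}
\Nc\le2C_1\theta^{-1}T^d\qquad\text{on }\mathcal E_n\cap\{\varepsilon\le\varepsilon_0\}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
By \eqref{cond}, $K\varepsilon_0^2\ge C_0pT/(16C_1^2)$. For large $C_0$, \eqref{conc} therefore gives $\Pb(\varepsilon>\varepsilon_0\mid\Fc_n)\le e^{-2\Gamma Tp}$ whenever $n$ is $B$-regular. Since $\Phi_n=\rho^{-T}\Psi_n$, estimates \eqref{tail} and \eqref{Nbound} prove the required conditional bound with
\[
\pi_{ij}=2C_1\theta^{-1}T^d\rho^{-T}\one\{j\in\Bc\}+e^{\Gamma T-\gamma|i-j|/2}\big(e^{-2\Gamma T}+\one\{j\notin\Bc\}\big).
\]
Using $\gamma D/4\ge2\Gamma T$ and $\rho\le e^\Gamma$, we find
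\[
\sum_j\pi_{ij}\le C\theta^{-1}T^{2d}\rho^{-T}+Ce^{-\Gamma T}\le C_2\theta^{-1}T^{2d}\rho^{-T}\le C_2/C_0 .
\]
The constants $C_1,C_2$ do not depend on $T$ or $C_0$, so we may take $C_0\ge4C_2$.
\end{proof}

We now pass from the closed-loop operator to the nonlinear error.

\begin{lemma}\label{lem:err}
There are $\delta_0\in(0,1]$ and $C'$ with the following property under \eqref{cond}. Let $\Ac_n\in\Fc_n$, $n\ge n_1$, be decreasing events such that time $n$ is $B$-regular on $\Ac_n$. Put $\he_n^{\,\sharp}(i)=\he_n(i)\one\{\|\he_n(i)\|>\delta_0\}$ and
\[
f_n=\max_i\|\he_n(i)\one_{\Ac_n}\|_{L^p(\Pb)},\qquad
f^\sharp=\sup_{n\ge n_1}\max_i\|\he_n^{\,\sharp}(i)\one_{\Ac_{n+1}}\|_{L^p(\Pb)} .
\]
Then $f_n\le C'\big(2^{-(n-n_1)/T}f_{n_1}+f^\sharp+\sigma z_p\big)$ for all $n\ge n_1$.
\end{lemma}

\begin{proof}
Let $\delta_0\in(0,1]$ be arbitrary for the moment. On $\Ac_n$, split $e_n=e'+e''$, where
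\[
e'=(I-G_n\co)(\he_n-\he_n^{\,\sharp}),\qquad e''=(I-G_n\co)\he_n^{\,\sharp}+\sigma G_n(\zeta_n+\bar\eta_n).
\]
Then $\|e'(j)\|\le(1+B)\delta_0$ at every site, and
\[
F(\bar m_n)-F(u_n)=\big(F(\bar m_n)-F(\bar m_n-e')\big)+\big(F(u_n+e'')-F(u_n)\big).
\]
Apply \eqref{F3} to the first bracket and \eqref{F1} to the second. Since $J_ne'=M_n\he_n-M_n\he_n^{\,\sharp}$, equations \eqref{erec} and \eqref{rem} give $\he_{n+1}=M_n\he_n+g_n$ with
\[
\|g_n(i)\|\le C\delta_0\av{\|e'\|}_i+A\av{\|e''\|}_i+\|(M_n\he_n^{\,\sharp})(i)\|+C\sigma .
\]
On $\Ac_n$, the blocks of $G_n$ and $M_n$ have deterministic summable bounds. Minkowski's inequality therefore gives
\begin{equation}\label{gn}
\|g_n(i)\one_{\Ac_{n+1}}\|_{L^p(\Pb)}\le C\big(\delta_0f_n+f^\sharp+\sigma z_p\big).
\end{equation}
The same computation, with $\|\he_n^{\,\sharp}(j)\|\le\|\he_n(j)\|$, gives the one-step bound $f_{n+1}\le C(f_n+\sigma z_p)$.

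Next write
\[
\he_{n+T}=\Phi_n\he_n+\sum_{s=n}^{n+T-1}M_{n+T-1}\cdots M_{s+1}\,g_s .
\]
We have $\Ac_{n+T}\subset\mathcal E_n\cap\Ac_n$, and $\he_n\one_{\Ac_n}$ is $\Fc_n$-measurable. By Proposition \ref{prop:key}, the first term contributes at most $\sum_j\pi_{ij}f_n\le f_n/4$ to $f_{n+T}$. We estimate the sum by \eqref{Gamma}, \eqref{gn} and the one-step bound. This gives
\[
f_{n+T}\le\big(\tfrac14+C'\delta_0\big)f_n+C'\big(f^\sharp+\sigma z_p\big),
\]
with $C'\geq1$ independent of $\delta_0$. Choose $\delta_0=1/(4C')$ and iterate. The one-step bound covers the intermediate times.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:spread}.}
Apply Lemma \ref{lem:err} with $n_1=0$ and $\Ac_n=\{n<\tau,\ n\le\tau_0\}$. On $\Ac_{n+1}$ we have $\he_n^{\,\sharp}=0$, so $f^\sharp=0$ and \eqref{est1} follows. By Markov's inequality and a union bound over the sites, $\Pb(\tau_0=t<\tau)\le L^d(f_t/\delta_0)^p$. Summing over $t\le n$ gives \eqref{est2}. \qed

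\subsection{Accuracy and stability of the localized EnKF.}
We now assume that the observations are resolved, that the gain is $\beta$-admissible, and that
\begin{equation}\label{resol}
a\le\frac1{4\beta}.
\end{equation}
By Lemma \ref{lem:adm}, this covers both forms of localization in Section \ref{sec:loc}, with any taper.

\begin{proposition}[The spread is bounded]\label{prop:spread}
With or without the reset, $\hS_n+S_n\le C(1+2^{-n}\hS_0)$ for all $n$, where $C$ depends only on $A,N,b,\beta$. Consequently there is $B$, depending only on these constants, such that every time $n$ with $2^n\ge\hS_0$ is $B$-regular.
\end{proposition}

From now on $B$ is this constant. Theorem \ref{thm:spread} then applies to the unmodified localized filter.

\begin{corollary}[Accuracy without the reset]\label{cor:pure}
If $\hS_0\le1$ and \eqref{cond} holds, then \eqref{est1} and \eqref{est2} hold with $\tau=\infty$. In particular, take $p=K/K_1\ge1$ and suppose that $f_0+\sigma z_p\le\delta_0/(3C')$. Then the error stays below $\delta_0$ at all sites up to time $n$, with probability at least $1-(n+1)L^de^{-K/K_1}$.
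\end{corollary}

With the reset, the restrictions on the initial ensemble and the time horizon disappear, and so does the factor $L^d$.

\begin{theorem}[Accuracy and stability, uniformly in time and size]\label{thm:main}
There are $\delta_1>0$ and $C'$, independent of $L$, $K$ and $p$, with the following property. Let $p\ge1$, assume \eqref{cond} and $\sigma\le\delta_1$, and run the filter with a reset of threshold $\delta\in(0,\delta_1]$. Let $D_0$ be a number with $\|\hm_0^{(k)}(i)-u_0(i)\|\le D_0$ for all $k,i$. Then, for every site $i$ and every $n\ge C'\log((2+D_0)/\sigma)$,
\begin{gather}
\bigg\|\Big(\frac1K\sum_k\|m_n^{(k)}(i)-u_n(i)\|^2\Big)^{1/2}\bigg\|_{L^p(\Pb)}\le C'\sigma z_p,\label{main1}\\
\Pb(\text{site $i$ is reset at time $n$})\le(2R+1)^d\big(C'\sigma z_p/\delta\big)^p .\label{main2}
\end{gather}
In particular, at every site the means of two runs with different initial ensembles eventually differ by at most $2C'\sigma z_p$ in $L^p(\Pb)$.
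\end{theorem}

\begin{remark}
(i) The reset only keeps the error of order $\delta$. The improvement from $\delta$ to $\sigma$ is produced by the ensemble, and \eqref{main2} shows that the reset is almost never used when $\sigma\ll\delta$.

(ii) The added covariance alone does not stabilize the filter. A static gain built from $\theta^2\sigma^2P$ equals $\theta^2(1+\theta^2)^{-1}P$. For small $\theta$ it leaves the Kolmogorov flow of Remark \ref{rem:kol} unstable. This distinguishes our regime from that of \cite{BB,SW}.

(iii) Some device like the reset is needed for arbitrary initial ensembles. Take $L=1$, $E=\R$, bounded observation noise, and a map $F$ equal to $\pm1$ near $\pm1$. Put the signal at $1$ and the ensemble at $-1$. The gain is then $O(\theta^2)$, so for small $\theta$ and $\sigma$ the ensemble stays near $-1$ forever.
\end{remark}

\subsubsection{Proofs.}\mbox{}

\noindent\emph{Proof of Proposition \ref{prop:spread}.}
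At a site that is reset, $X_n(i)=\Pp\hX_n(i)+\Theta_n(i)$. At any other site, \eqref{adm} holds, and $PX_n(i)$ has rank at most $N$. In both cases
\[
s_n(i)\le\beta\|\Pp\hX_n(i)\|_\HS+2\beta\sqrt N .
\]
Centring does not increase the Hilbert--Schmidt norm. We may therefore apply \eqref{F1} and \eqref{F2} to the differences $F(m_n^{(k)})-F(\bar m_n)$ and use Minkowski's inequality in $k$. Since $\Pp\xi=0$, this gives
\[
\|\Pp\hX_{n+1}(i)\|_\HS\le\rho aS_n,\qquad\hs_{n+1}(i)\le\rho AS_n+b .
\]
By \eqref{resol}, $S_{n+1}\le\frac12S_n+2\beta\sqrt N$. Also $S_0\le\beta\hS_0+2\beta\sqrt N$, and the first assertion follows. The last bound in \eqref{adm}, which also holds for a reset row, gives the second. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}.}
We first bound the error at the level $\delta$. If site $i$ is reset, then
\[
e_n(i)=\Pp\he_n(i)+\sigma\big(\zeta_n(i)+\bar\eta_n(i)\big).
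\]
Otherwise $\|\iota_n(j)\|\le\delta$ for $|i-j|\le R$. Since $P\he_n=\sigma\zeta_n-\iota_n$, we then have
\[
e_n(i)=\Pp\he_n(i)+\sigma\zeta_n(i)-\iota_n(i)+\sum_jG_{n,ij}\big(\iota_n(j)+\sigma\bar\eta_n(j)\big).
\]
In both cases
\begin{equation}\label{apr1}
\|e_n(i)\|\le\|\Pp\he_n(i)\|+\sigma\|\zeta_n(i)\|+(1+|G_n|)(\delta+2\sigma).
\end{equation}
Averaging \eqref{F1} and \eqref{F2} over the members gives
\begin{equation}\label{apr2}
\|\Pp\he_{n+1}(i)\|\le\tfrac14\av{\|e_n\|}_i+\sigma S_n,\qquad
\|\he_{n+1}(i)\|\le A\av{\|e_n\|}_i+A\sigma S_n+\sigma b .
\end{equation}

Put $\varpi=2+D_0/\sigma$, so that $\hS_0\le\varpi$. By Proposition \ref{prop:spread} and \eqref{adm}, $S_n+|G_n|$ is at most $C\varpi^\beta$ for all $n$, and at most $C$ for $n\ge\log_2\varpi$. Define
\[
\chi_{-1}=0,\qquad\chi_n(i)=\|\zeta_n(i)\|+\tfrac14\av{\chi_{n-1}}_i ,
\]
so that $\|\chi_n(i)\|_{L^p(\Pb)}\le2z_p$. From \eqref{apr1}, \eqref{apr2} and $\|\he_0(i)\|\le\sigma\varpi$, induction gives $\|e_n(i)\|\le\sigma\chi_n(i)+c_n$ for a deterministic sequence $c_n$. This sequence satisfies $c_n\le C(\delta+\sigma)\varpi^\beta$ for all $n$, and $c_{n+1}\le\frac14c_n+C(\delta+\sigma)$ for $n\ge\log_2\varpi$. Hence there is $n_1\le C\log\varpi$ such that every $n\ge n_1$ is $B$-regular and
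\begin{equation}\label{apr3}
\|\he_n(i)\|\le C_3(\delta+\sigma)+A\sigma\av{\chi_{n-1}}_i .
\end{equation}

Now take $\delta_1=\min\{1,\delta_0/(4C_3)\}$, with $\delta_0$ from Lemma \ref{lem:err}. The first term in \eqref{apr3} is then at most $\delta_0/2$. If $\|\he_n(i)\|>\delta_0$, it can be absorbed into the left side. Therefore
\[
\|\he_n^{\,\sharp}(i)\|\le2A\sigma\av{\chi_{n-1}}_i,\qquad n\ge n_1 .
\]
Apply Lemma \ref{lem:err} with each $\Ac_n$ equal to the whole probability space. We have $f^\sharp\le C\sigma z_p$ and $f_{n_1}\le C(1+\sigma z_p)$. Consequently $f_n\le C'\sigma z_p$ for $n\ge n_1+T\log_2(1/\sigma)$, and this includes all $n\ge C'\log((2+D_0)/\sigma)$.

For such $n$, \eqref{erec} gives the same bound for $e_n(i)$. The quantity inside the norm in \eqref{main1} is at most $\|e_n(i)\|+\sigma S_n$, which proves \eqref{main1}. Finally, $\|\iota_n(j)\|_{L^p(\Pb)}\le C'\sigma z_p$, so Markov's inequality gives \eqref{main2}. \qed

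\subsection{The Navier--Stokes equations and the need for localization.}

\begin{theorem}[Accuracy for the NSE]\label{thm:nse}
Fix $\nu,\Delta t,M>0$, a cutoff $g$ and a taper radius $r$. There is $h_0>0$ with the following property. For every mesh size $h\le h_0$, every $\rho\in(1,2]$, every $\theta\in(0,1]$ and every law of $\xi$ as in \textup{(P1)}, there are $K_0$, $\delta_1$ and $C'$, \emph{independent of the length $L$}, for which the next statement holds.

Let $u$ be any solution of \eqref{nse} on $\Omega_L$, observed through its volume elements. Run the EnKF with either localization of Section \ref{sec:loc}, with $K\ge K_0$ members and a reset of threshold $\delta\le\delta_1$. If $\sigma\le\delta_1$, then for every initial ensemble, with $D_0$ as in Theorem \ref{thm:main},
\[
\max_i\ \E\|\bar m_n-u(n\Delta t)\|^2_{L^2(Q_i)}\le C'z_2^2\,\sigma^2\qquad\text{for all }n\ge C'\log\frac{2+D_0}{\sigma}.
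\]
Without the reset, Corollary \ref{cor:pure} holds with constants independent of $L$.
\end{theorem}

\begin{proof}
Take $\beta$ from Lemma \ref{lem:adm} and $A$ from Proposition \ref{prop:nse}. Then \eqref{resol} holds for $h\le h_0:=(4\beta A)^{-2}$. Apply Theorem \ref{thm:main} with $p=2$ and $K_0=2K_1$, decreasing $\delta_1$ so that the bound on $\sigma$ in \eqref{cond} holds.
\end{proof}

The unlocalized Kalman gain is $G=\hX(I+\hX^*P\hX)^{-1}\hX^*P$, where $\hX$ is regarded as an operator from $\R^K$ to $L^2(\Omega_L)$. With this gain, no estimate of the above type is uniform in $L$.

\begin{proposition}[Localization is necessary]\label{prop:nec}
Let the signal be the Kolmogorov flow of Remark \ref{rem:kol}, let $z_2<\infty$, and use the unlocalized gain. Suppose that, for some numbers $C',T,\delta_0>0$, estimate \eqref{est1} holds with $p=2$ and $\tau=\infty$ for all small $\sigma$ and all initial ensembles with $\hS_0\le1$. Then, for large $L$, $K\ge c'L$, where $c'>0$ depends only on $C'$, $T$ and the flow.
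\end{proposition}

\begin{proof}
Let $v$ be a standard Gaussian vector in $\mathcal U$, independent of the noise and the perturbations. Start all members at $u+\sigma\lambda v$, where $\lambda>0$. By translation invariance, $f_0^2=\sigma^2\lambda^2\dim\mathcal U/L$. Put $J=DF(u)$.

Let $\sigma\to0$ with $L,K,n,\lambda$ fixed. By \eqref{F3} and the continuity of the gain in $\hX$, the anomalies and gains converge almost surely to those of the linear model with $J_s=J$ and $\Rc_s=0$. These limits do not involve $v$. Moreover $\one\{n\le\tau_0\}\to1$, and
\[
\sigma^{-1}\he_n\to\lambda\Phi v+w,\qquad\Phi=J(I-G_{n-1}P)\cdots J(I-G_0P),
\]
where $(\Phi,w)$ is independent of $v$.

Each gain has rank at most $K$. Hence $\Phi=J^n$ on a subspace of $\mathcal U$ of codimension at most $nK$, and so
\[
\E\|\lambda\Phi v+w\|_{L^2}^2\ge\lambda^2(\dim\mathcal U-nK).
\]
Square \eqref{est1}, sum over the sites, apply Fatou's lemma, and then let $\lambda\to\infty$. We obtain
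\[
\dim\mathcal U-nK\le C'^2\,4^{-n/T}\dim\mathcal U .
\]
Choose $n\ge1$ with $C'^2\,4^{-n/T}\le\frac12$. Then $K\ge\dim\mathcal U/(2n)\ge cL/(2n)$.
\end{proof}

\begin{remark}[Scope]
The proof uses that the mean and the deviations are corrected by the same gain. It therefore does not cover square-root filters such as that of \cite{HKS}. It also uses exponential decay of interactions. This holds for the NSE in a long channel, but not on a large square torus, where the pressure has an algebraic tail. For networks that do not resolve $PE$, Theorem \ref{thm:spread} reduces accuracy to boundedness of the spread and the gain, which we have not proved in that case. Finally, the bound on $K_1$ is not claimed to be sharp.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:adm}}\label{app:adm}

Put $n_r=(2r+1)^d$. For every operator $Y$ between Hilbert spaces,
\begin{equation}\label{Y}
\|(I+Y^*Y)^{-1}\|\le1,\qquad\|(I+Y^*Y)^{-1}Y^*\|\le\tfrac12,\qquad\|Y(I+Y^*Y)^{-1}Y^*\|\le1 .
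\end{equation}

\emph{Local analysis.} The gain has range $r$, and $|G|_i\le n_r\hs(i)/2$. Put $\widetilde\Theta=(\sqrt{w_{ij}}\,\Theta(j))_j$, so that $\|\widetilde\Theta\|\le2\sqrt{n_r}$. By \eqref{Xan},
\[
X(i)=\hX(i)T_i,\qquad T_i=(I+Y^*Y)^{-1}(I+Y^*\widetilde\Theta),\qquad\|T_i\|\le1+\sqrt{n_r}.
\]
Since $w_{ii}=1$, the operator $PX(i)$ is a block of $YT_i$. By \eqref{Y}, its norm is at most $\frac12+2\sqrt{n_r}$. Thus \eqref{adm} holds with $\beta=3n_r$.

\emph{Sequential analysis.} Processing site $j$ multiplies $X(i)$ on the right by
\[
(1-w_{ij})I+w_{ij}(I+Y^*Y)^{-1}(I+Y^*\Theta(j)),
\]
which has norm at most $2$. At most $n_r$ of these factors differ from the identity, so $\|T_i\|\le2^{n_r}$. Immediately after site $i$ itself is processed, $\|PX(i)\|\le\frac52$ by \eqref{Y}. At the end, therefore, $\|PX(i)\|\le3\cdot2^{n_r}$.

Updates within one batch involve disjoint sets of sites. Batch $c$ is thus an update of the form \eqref{analysis} with a gain $G^{(c)}$ of range $r$ and $|G^{(c)}|\le2^{n_r}\hS$. If there are $c_*\le(4r+1)^d$ batches, their composition has the form \eqref{analysis} with
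\[
G=\sum_{c=1}^{c_*}(I-G^{(c_*)}P)\cdots(I-G^{(c+1)}P)\,G^{(c)} .
\]
This gain has range $rc_*$ and satisfies $|G|\le c_*(1+2^{n_r}\hS)^{c_*}$. Hence \eqref{adm} holds for a $\beta$ depending only on $r$ and $d$. \qed

\section{Proof of Proposition \ref{prop:nse}}\label{app:nse}

In this appendix, $C$ depends only on $\nu$, $\Delta t$ and $g$, and $0<t\le\Delta t$. Put $U(t)=e^{t(\nu\Delta-\alpha)}\Pi$. For a field $\varphi$ write
\[
\|\varphi\|_j=\|\varphi\|_{L^2(Q_j)},\qquad\{\varphi\}_j=\|\varphi\|_{L^4(Q_j)}+h^{-1/2}\|\Pp\varphi\|_j .
\]
The Ladyzhenskaya inequality on $Q_j$ and the Poincar\'e inequality on each small square give
\begin{equation}\label{interp}
\{\varphi\}_j\le C\|\varphi\|_j^{1/2}\|\varphi\|_{H^1(Q_j)}^{1/2}.
\end{equation}

\emph{Step 1: decay of the kernels.}
The locality of the pressure in a cylinder is well known; see for instance \cite{AM}. We need the following form of it. The symbol of $\Pi$ is $I-k\otimes k/(k_1^2+k_2^2)$ for $k_2\in2\pi\Z\setminus\{0\}$, and $\operatorname{diag}(0,1)$ for $k_2=0$. For each $k_2$ it is analytic in the strip $|\operatorname{Im}k_1|\le1$, with a bound independent of $k_2$. For a multi-index $\mu$ with $|\mu|\le2$, the symbol of $\partial^\mu U(t)$ is therefore bounded by $Ct^{-|\mu|/2}$ in this strip.

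On the cylinder $\R\times(\R/\Z)$, Plancherel's theorem then gives the same bound for the $L^2$ operator norm of $e^{\pm x_1}\partial^\mu U(t)e^{\mp x_1}$. So the block of $\partial^\mu U(t)$ from cell $l$ to cell $j$ has norm at most $Ct^{-|\mu|/2}e^{-|j-l|}$. Summing over periodic images gives the same estimate on $\Omega_L$, with a constant independent of $L$. Combining this with \eqref{interp}, we get, for $|\mu|\le1$,
\begin{equation}\label{kernel}
\|\partial^\mu U(t)\varphi\|_j+t^{1/4}\{\partial^\mu U(t)\varphi\}_j\le Ct^{-|\mu|/2}\sum_le^{-|j-l|}\|\varphi\|_l .
\end{equation}
Since $g$ is globally Lipschitz, \eqref{kernel} and the contraction principle give a unique mild solution of \eqref{model} in $C([0,\Delta t];L^2)$ for every $v_0\in L^2$.

\emph{Step 2: a linear equation.}
For $q=1,2$ put
\[
\|\varphi\|_{q,i}=\Big(\sum_je^{-|i-j|/2}\|\varphi\|_j^q\Big)^{1/q},
\]
and define $\{\varphi\}_{q,i}$ in the same way. By Schur's test, the kernel $e^{-|j-l|}$ acts boundedly in these weighted norms, uniformly in $i$ and $L$. Consider
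\begin{equation}\label{lin}
w(t)=U(t)w_0-\int_0^tU(t-s)\operatorname{div}\big(\mathsf b(s)w(s)+\phi(s)\big)\,\dr s,
\end{equation}
where the coefficient satisfies $|\mathsf b|\le\sup|Dg|$ pointwise. By \eqref{kernel},
\[
\|w(t)\|_{q,i}\le C\|w_0\|_{q,i}+C\int_0^t(t-s)^{-1/2}\big(\|w(s)\|_{q,i}+\|\phi(s)\|_{q,i}\big)\,\dr s .
\]
We apply the singular Gronwall lemma \cite[Lemma 7.1.1]{Henry}. If $\phi=0$, it bounds $\|w(t)\|_{q,i}$. A second use of \eqref{kernel}, with the integrable kernel $(t-s)^{-3/4}$, then gives
\begin{equation}\label{lin1}
\|w(t)\|_{q,i}+t^{1/4}\{w(t)\}_{q,i}\le C\|w_0\|_{q,i}.
\end{equation}
If instead $w_0=0$, then, since $\int_0^t(t-s)^{-1/2}s^{-1/2}\,\dr s=\pi$,
\begin{equation}\label{lin2}
\|w(t)\|_{1,i}\le C\sup_ss^{1/2}\|\phi(s)\|_{1,i}.
\end{equation}

\emph{Step 3: the three estimates.}
Let $v$ solve \eqref{model}, and let $w$ solve \eqref{lin} with $\mathsf b=Dg(v)$ and $\phi=0$. Define $DF(v_0)w_0=w(\Delta t)$. For $\gamma=\frac12$ we have $\|w_0\|_{q,i}^q\le C\av{\|w_0\|^q}_i$. So \eqref{lin1} with $q=1$ gives \eqref{F1}, and it gives the inequality in \eqref{F2} with $a=Ch^{1/2}$.

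Let $v+\widetilde w$ be the solution of \eqref{model} with datum $v_0+w_0$. Then $\widetilde w$ solves \eqref{lin} with $\mathsf b=\int_0^1Dg(v+x\widetilde w)\,\dr x$ and $\phi=0$, so it satisfies \eqref{lin1}. The difference $\widetilde w-w$ solves \eqref{lin} with zero datum, with $\mathsf b=Dg(v)$, and with
\[
\phi=g(v+\widetilde w)-g(v)-Dg(v)\widetilde w,\qquad|\phi|\le C|\widetilde w|^2 .
\]
By \eqref{lin1} with $q=2$,
\[
\|\phi(s)\|_{1,i}\le C\{\widetilde w(s)\}_{2,i}^2\le Cs^{-1/2}\|w_0\|_{2,i}^2 .
\]
Now \eqref{lin2} gives \eqref{F3}. In particular, $DF(v_0)$ is the derivative of $F$ at $v_0$. \qed

\end{document}
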